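# Quantum Algorithm for the Advection-Diffusion Equation with Optimal, Grid-Independent Query Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagator of the advection-diffusion equation over a whole time interval $T$ is block encoded without subnormalization, for velocities and diffusivities that vary arbitrarily in space and time. For speeds up to $V$, diffusivities between $D_-$ and $\kappa D_-$, and error $\epsilon$, the coefficients are queried $\mathcal O\big(\sqrt{\mathrm{Pe}\log(1/\epsilon)}+\sqrt\kappa\log(1/\epsilon)\big)$ times, where $\mathrm{Pe}=V^2T/D_-$. This count is independent of the grid and grows as $\sqrt T$. The gate count per query is polylogarithmic in the numbers of grid points and time steps. The best previous bounds for general flows are linear in both $T$ and the inverse grid spacing. Lower bounds for incompressible flows show that neither term can be improved.

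## I. Introduction

The cost of simulating transport in a fluid is largely set by resolution. A quantum register stores a fine grid in few qubits, but this saving does not automatically extend to the running time. Discretized derivatives have norms that grow under refinement, and the circuit depth usually grows with them.

A basic instance is the advection-diffusion equation

$$\frac{\partial\phi}{\partial t}+\boldsymbol v\cdot\nabla\phi=\nabla\cdot(D\nabla\phi)\tag{1}$$

for a scalar $\phi$ in an incompressible flow with $|\boldsymbol v|\le V$ and diffusivity $0<D_-\le D\le D_+$. A grid of spacing $\Delta x$ turns it into $d\phi/dt=M\phi$, with $\|M\|$ of order $D_+/\Delta x^2+V/\Delta x$. Solvers based on linear systems [1] or on linear combinations of Hamiltonian simulations [2, 3] have query bounds that grow at least as $T\|M\|$. Strict stability can reduce the power of $T$, but the factor $\|M\|$ remains [4].

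Time marching instead applies a block encoding of each step, meaning a unitary that contains the step operator divided by some $\alpha\ge1$. Fang *et al.* [5] controlled the accumulation of these factors by amplification, at a cost quadratic in $T$. Over *et al.* [6] encoded the forward Euler step of Eq. (1) directly, with $\alpha=1$, so that the success probability is the physical ratio $\|\phi(T)\|^2/\|\phi(0)\|^2$. Their algorithm uses $\widetilde{\mathcal O}(TN^{2/d}d/\epsilon)$ gates for $N$ grid points in $d$ dimensions. Bengoechea *et al.* [7] developed its boundary conditions further.

More recent work has fast-forwarded the dissipative part of $M$. Following a question of Low and Somma [3] and work of Hu and Jin [8], Chin *et al.* [9] obtained optimal bounds for constant generators given by block encodings of a Hamiltonian and a dissipative factor. For Eq. (1), at fixed $d$ and a norm ratio of order one, their result gives

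$$\mathcal O\!\left(\frac{VT}{\Delta x}+\frac{\sqrt{D_+T\log(1/\epsilon)}}{\Delta x}+\log\frac1\epsilon\right)\tag{2}$$

queries. A passive-feedback construction [10] covers time-dependent generators, and its cost is also set by the advection and diffusion lengths measured in grid cells.

Polynomial grid dependence has been removed in special settings. Constant coefficients are diagonalized by the quantum Fourier transform (QFT) [11]. Pfeffer *et al.* [12] treated shear flows with QFTs and operator splitting, where the splitting error sets the number of steps. Multilevel methods apply to elliptic problems [13]. Li [14] developed one for observables of diffusion with time-independent coefficients and no advection, with the required oracles constructed for constant coefficients and for piecewise constant coefficients in one dimension.

Here, the entire propagator of Eq. (1) is encoded with $\alpha=1$ using

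$$\mathcal O\!\left(\sqrt{\mathrm{Pe}\,\ell}+\sqrt\kappa\,\ell\right),\qquad \mathrm{Pe}=\frac{V^2T}{D_-},\quad\kappa=\frac{D_+}{D_-},\quad\ell=\ln\frac{10}{\epsilon},\tag{3}$$

queries to the coefficients, with polylogarithmically many gates per query. The Péclet number $\mathrm{Pe}$ is based on the distance $VT$. Both terms are shown to be necessary. The physical reason for the square root is that advection acts only on gradients, which diffusion limits through $2D_-\int_0^T\|\nabla\phi\|^2dt\le\|\phi(0)\|^2$. The accumulated advection $\int_0^TV\|\nabla\phi\|\,dt$ is therefore at most $\sqrt{\mathrm{Pe}/2}\,\|\phi(0)\|$, whatever the resolution.

Several ingredients come from earlier work. The circuit is a transducer in the sense of Belovs *et al.* [15], and it uses their reuse construction. It builds on the Cayley transducer of Chen *et al.* [16] and its dyadic factorization [17]. References [9, 10] are the closest treatments of dissipation. Splitting an operator between a uniform reference medium and pointwise coefficients is a classical idea of Eyre and Milton [18] (see also Ref. [19]), and the averaged iteration is of Douglas-Rachford type [20]. The new steps are to place all spatial derivatives in the query-free part of the transducer, and to prove that the resulting iteration converges at an optimal rate that is uniform in the grid.

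## II. Algorithm

Consider a periodic grid with $N=N_x^d$ points and $N_T$ time steps of size $\Delta t=T/N_T$, where $N_x$ and $N_T$ are powers of two. It is assumed that $0<\epsilon<1$, $V>0$ and $N_T\ge\ell$.

Let $G$ be the discrete gradient, whose $d$ components are forward differences. Each point $m$ and time index $t$ carries a real vector $\boldsymbol v_t(m)$ of length at most $V$ and a real symmetric $d\times d$ matrix $D_t(m)$ with eigenvalues in $[D_-,D_+]$. No smoothness is assumed. Writing $v_t$ and $D_t$ for the corresponding multiplication operators, the generator is

$$M_t=-G^\dagger D_tG-\tfrac12\big(v_t^\dagger G-G^\dagger v_t\big).\tag{4}$$

The second term is the skew-symmetric form of incompressible advection. With the coefficients located on cell faces, Eq. (4) in one dimension is the central scheme

$$(M\phi)^m=\frac{D^{m+\frac12}(\phi^{m+1}-\phi^m)-D^{m-\frac12}(\phi^m-\phi^{m-1})}{\Delta x^2}-\frac{v^{m+\frac12}\phi^{m+1}-v^{m-\frac12}\phi^{m-1}}{2\Delta x},\tag{5}$$

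which agrees with the stencil of Ref. [6] for uniform coefficients. The periodic algorithm uses only that each component of $G$ is diagonal in the Fourier basis with an efficiently computable symbol, so spectral derivatives may be substituted.

Time is discretized by the Crank-Nicolson rule

$$\phi_{t+1}-\phi_t=\Delta t\,M_t\bar\phi_t,\qquad\bar\phi_t=\tfrac12(\phi_t+\phi_{t+1}),\tag{6}$$

which is uniquely solvable because $M_t+M_t^\dagger\le0$. The operator to be encoded is $U:\phi_0\mapsto\phi_{N_T}$.

A query is one application of the oracle

$$|t,m\rangle|z\rangle\mapsto|t,m\rangle|z\oplus(\boldsymbol v_t(m),D_t(m))\rangle,$$

which supplies the stencil coefficients in binary. These values and the problem parameters have at most $p$ bits each.

### A. Matrix decomposition

Define a rate $\eta$, a reference diffusivity $\nu$ and a reference frequency $\mu$ by

$$\eta=\min\Big\{\kappa^{-1/2},\,2\sqrt{\ell/\mathrm{Pe}}\Big\},\qquad\nu=\frac{D_-}{\eta},\qquad\mu=\frac{V^2}{4\nu}.\tag{7}$$

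These choices give

$$\eta\le1,\qquad\eta\le D_t/\nu\le1/\eta,\qquad\eta\mu T=\eta^2\mathrm{Pe}/4\le\ell.\tag{8}$$

Since $\sqrt{\mu\nu}=V/2$, the generator factors as

$$\Delta t\,M_t=-2B^\dagger C_tB,\qquad B=\sqrt{\frac{\Delta t}{2}}\begin{bmatrix}\sqrt\mu\,I\\ \sqrt\nu\,G\end{bmatrix},\qquad C_t=\begin{bmatrix}0&v_t^\dagger/V\\-v_t/V&D_t/\nu\end{bmatrix}.\tag{9}$$

The matrix $B$ contains the derivatives but no unknown coefficients. The matrix $C_t$ contains the coefficients but no derivatives. It acts pointwise on fields $y=(y^{(0)},y^{(1)})$ with $d+1$ channels, one for the scalar and $d$ for its gradient. Its Hermitian part is $\Sigma_t^2$, where $\Sigma_t=\mathrm{diag}(0,\sqrt{D_t/\nu})$.

One estimate on $C_t$ is needed. By Eq. (8), both $\|y^{(1)}\|^2$ and $\|D_ty^{(1)}/\nu\|^2$ are at most $\|\Sigma_ty\|^2/\eta$. Also, $\|v_t\|\le V$ gives

$$\|C_ty\|^2\le\|y^{(1)}\|^2+2\|y^{(0)}\|^2+2\|D_ty^{(1)}/\nu\|^2.$$

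Inserting these into $\|(I+C_t)y\|^2=\|y\|^2+2\|\Sigma_ty\|^2+\|C_ty\|^2$ yields

$$\|(I+C_t)y\|^2\le3\|y^{(0)}\|^2+\frac6\eta\|\Sigma_ty\|^2.\tag{10}$$

### B. Coefficient unitary

The matrix $I+C_t$ is invertible because its Hermitian part is positive definite. Define

$$O_t=I-2X_t(I+C_t)^{-1}X_t^\dagger,\qquad X_t=\begin{bmatrix}I\\ \Sigma_t\end{bmatrix}.\tag{11}$$

Expanding $O_t^\dagger O_t$ and using $2X_t^\dagger X_t=(I+C_t)+(I+C_t)^\dagger$ shows that $O_t$ is unitary. It maps $(b_t,0)$ to $(a_t,w_t)$, where

$$y_t=(I+C_t)^{-1}b_t,\qquad a_t=b_t-2y_t,\qquad w_t=-2\Sigma_ty_t.\tag{12}$$

The component $w_t$ carries the norm lost to diffusion, since

$$\|a_t\|^2=\|b_t\|^2-4\|\Sigma_ty_t\|^2.\tag{13}$$

The direct sum $O=\bigoplus_tO_t$ consists of one block of size $2(d+1)$ for each pair $(t,m)$. It is applied at all points and times in superposition with two queries, one to load the coefficients and one to erase them.

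### C. Reference unitary

The second unitary takes a field $\psi_0$ and a sequence $a=(a_0,\dots,a_{N_T-1})$, and solves

$$\psi_{t+1}-\psi_t=-B^\dagger(a_t+b'_t),\qquad b'_t-a_t=B(\psi_t+\psi_{t+1})\tag{14}$$

successively for $\psi_{t+1}$ and $b'_t$. The solution is unique because $I+B^\dagger B$ is invertible. Taking the real part of the inner product of the first equation with $\psi_t+\psi_{t+1}$ gives

$$\|\psi_{t+1}\|^2+\|b'_t\|^2=\|\psi_t\|^2+\|a_t\|^2.\tag{15}$$

Hence $F:(\psi_0,a)\mapsto(\psi_{N_T},b')$ is unitary, however large $\|B\|$ may be. It requires no queries.

To implement $F$, apply the QFT in space. On Fourier mode $k$, the matrix $B$ is a known column $\beta_ku_k$, with $\beta_k>0$ and a unit vector $u_k\in\mathbb C^{d+1}$. A channel rotation controlled by $k$ takes $u_k$ to $|0\rangle$. On the remaining channels, Eq. (14) states that $b'_t=a_t$. On channel $0$ it becomes

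$$\begin{bmatrix}\psi_{t+1}\\ b'_t\end{bmatrix}=\begin{bmatrix}c&-s\\ s&c\end{bmatrix}\begin{bmatrix}\psi_t\\ a_t\end{bmatrix},\qquad c=\frac{1-\beta_k^2}{1+\beta_k^2},\quad s=\frac{2\beta_k}{1+\beta_k^2}.\tag{16}$$

This chain of $N_T$ equal rotations is compressed by the dyadic factorization of Ref. [17], whose short derivation is included for completeness. For each even $t$, set

$$\begin{bmatrix}a_+\\a_-\end{bmatrix}=\frac{1}{\sqrt{1+c^2}}\begin{bmatrix}c&1\\1&-c\end{bmatrix}\begin{bmatrix}a_t\\a_{t+1}\end{bmatrix},\qquad\begin{bmatrix}b'_+\\b'_-\end{bmatrix}=\frac{1}{\sqrt{1+c^2}}\begin{bmatrix}1&c\\c&-1\end{bmatrix}\begin{bmatrix}b'_t\\b'_{t+1}\end{bmatrix}.$$

Two applications of Eq. (16) then give, with $s'=s\sqrt{1+c^2}$,

$$\psi_{t+2}=c^2\psi_t-s'a_+,\qquad b'_+=s'\psi_t+c^2a_+,\qquad b'_-=a_-.\tag{17}$$

Two gates on the lowest time qubit thus reduce the chain to one of half the length, with $(c,s)$ replaced by $(c^2,s')$, acting where that qubit is $|0\rangle$. Recursion produces $2\log_2N_T+1$ controlled one-qubit gates whose angles are computed from $k$. Undoing the channel rotation and the QFT completes $F$. Equation (17) holds for either sign of $c$, so no condition links $\Delta t$ to $\Delta x$.

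### D. Iteration over the trajectory

Two further qubits label four subspaces, called ports. Port 0 holds a field $\xi$, with the time and channel registers set to zero. Port 1 holds a sequence $q=\sqrt2\,b$. Ports 2 and 3 start empty. One round consists of four operations:

1. A Hadamard transform between ports 1 and 2 places $b$ in each.
2. The unitary $O$ on ports 1 and 3 maps $(b,0)$ to $(a,w)$.
3. The unitary $F$ on ports 0 and 1 maps $(\xi,a)$ to $(\psi_{N_T},b')$.
4. The Hadamard transform between ports 1 and 2 is repeated.

Port 1 then holds $q^+=(b+b')/\sqrt2$. Ports 0, 2 and 3 hold the output $o=(\psi_{N_T},(b'-b)/\sqrt2,w)$. A round is therefore an isometry, written in blocks as

$$\begin{bmatrix}o\\q^+\end{bmatrix}=\begin{bmatrix}P&Q\\R&J\end{bmatrix}\begin{bmatrix}\xi\\q\end{bmatrix}.\tag{18}$$

The solution of Eq. (6) with $\phi_0=\xi$ provides a fixed point. Take $y_t=B\bar\phi_t$ and $b_t=(I+C_t)y_t$. Equation (12) gives $b_t-a_t=2B\bar\phi_t$ and $a_t+b_t=2C_tB\bar\phi_t$. By Eqs. (6) and (9), the choice $\psi_t=\phi_t$ and $b'_t=b_t$ then solves Eq. (14). Calling this value of $q$ by the name $q_*$,

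$$q_*=R\xi+Jq_*,\qquad P\xi+Qq_*=(U\xi,0,w)=:W\xi.\tag{19}$$

The linear map $W$ is an isometry, because the round preserves the norm and returns $q_*$ unchanged.

The size of $q_*$ follows from the energy balance. Equations (13) and (15) give $\|\phi_{t+1}\|^2=\|\phi_t\|^2-4\|\Sigma_ty_t\|^2$. Hence $\|\bar\phi_t\|\le\|\xi\|$ and $\sum_t\|\Sigma_ty_t\|^2\le\|\xi\|^2/4$. Since $\|y_t^{(0)}\|^2=\mu\Delta t\|\bar\phi_t\|^2/2$, summing Eq. (10) and using Eq. (8) yields

$$\|q_*\|^2\le\Big(3\mu T+\frac3\eta\Big)\|\xi\|^2\le\frac{3(\ell+1)}{\eta}\|\xi\|^2.\tag{20}$$

### E. Convergence

The vector $q_*$ is not available as an input, so the circuit must approach it by iteration. The rate is governed by $J$, and it will now be shown that

$$\|J^n\|\le\exp\!\Big(\frac{3\ell}{4}-\frac{n\eta}{12}\Big)\qquad\text{for all }n\ge0.\tag{21}$$

Take $\xi=\psi_0=0$ and an arbitrary $b$. Then $Jb=(b+b')/2$. Put $\delta_t=b_t-b'_t$. The parallelogram law, together with Eqs. (13) and (15), gives

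$$\|(Jb)_t\|^2=\|b_t\|^2-2\|\Sigma_ty_t\|^2-\tfrac14\|\delta_t\|^2+\tfrac12\big(\|\psi_t\|^2-\|\psi_{t+1}\|^2\big).\tag{22}$$

The diffusive loss in Eq. (22) controls only the gradient channels. The scalar channel is controlled through $\delta_t$, which is the purpose of averaging $b$ with $b'$. Subtracting the second of Eqs. (14) from $b_t-a_t=2y_t$ gives $y_t=B\bar\psi_t+\delta_t/2$, whose scalar channel satisfies

$$\|y_t^{(0)}\|^2\le\frac{\mu\Delta t}{2}\big(\|\psi_t\|^2+\|\psi_{t+1}\|^2\big)+\tfrac12\|\delta_t\|^2.$$

Let $\gamma=\eta\mu\Delta t/2$. Multiplying Eq. (10) by $\eta/6$ and using $\eta\le1$ gives

$$\frac\eta6\|b_t\|^2\le\frac\gamma2\big(\|\psi_t\|^2+\|\psi_{t+1}\|^2\big)+\tfrac14\|\delta_t\|^2+\|\Sigma_ty_t\|^2.$$

Combining this with Eq. (22),

$$\|(Jb)_t\|^2\le\Big(1-\frac\eta6\Big)\|b_t\|^2+\frac{1+\gamma}{2}\|\psi_t\|^2-\frac{1-\gamma}{2}\|\psi_{t+1}\|^2.\tag{23}$$

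The last two terms are removed by an exponential weight in time, as in the usual analysis of Picard iteration. Equation (8) and $N_T\ge\ell$ imply $\gamma\le\ell/(2N_T)\le1/2$. Multiply Eq. (23) by $\rho^t$, where $\rho=(1-\gamma)/(1+\gamma)$, and sum over $t$. The terms in $\psi$ telescope to a nonpositive total because $\psi_0=0$, leaving

$$\sum_t\rho^t\|(Jb)_t\|^2\le\Big(1-\frac\eta6\Big)\sum_t\rho^t\|b_t\|^2.\tag{24}$$

The elementary inequality

$$\ln\frac{1+x}{1-x}\le\frac{2x}{1-x^2}\le3x,\qquad0\le x\le1/\sqrt3,\tag{25}$$

shows that every weight lies in $[e^{-3\ell/2},1]$. Iterating Eq. (24) therefore gives $\|J^nb\|^2\le e^{3\ell/2}e^{-n\eta/6}\|b\|^2$, which proves Eq. (21).

Let $K$ be the smallest power of two with

$$K\ge\frac{8\ell}{\eta}=\max\big\{8\sqrt\kappa\,\ell,\;4\sqrt{\mathrm{Pe}\,\ell}\big\}.\tag{26}$$

Equations (20) and (21) then give

$$\|q_*\|\le\sqrt K\,\|\xi\|,\qquad\|J^{3K}\|\le e^{-\ell}.\tag{27}$$

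### F. Direct block encoding

Following Ref. [15], the input is divided into small portions that share one stored sequence. Add a counter with $4K$ values. Prepare it uniformly over its first $K$ values, with a normalized field $\xi$ in port 0. Then repeat the following two operations $4K$ times:

1. Apply a round, controlled on the counter being zero.
2. Decrement the counter modulo $4K$, unless the port is 1.

The stored sequence stays at counter zero. The portion with label $j$ takes part only in round $j$, and its output $o_j$ finishes with label $j$ again. The circuit thus iterates Eq. (18) from $q=0$, with input $\xi/\sqrt K$ in rounds $0,\dots,K-1$ and zero input afterwards.

Finish with Hadamard gates on the whole counter, and call the complete unitary $\mathcal U$. Let $\Pi_{\rm in}$ project onto all ancillas being zero. Let $\Pi_{\rm out}$ project onto counter zero and a port other than 1. The block $Y=\Pi_{\rm out}\,\mathcal U\,\Pi_{\rm in}$ then satisfies $Y\xi=(4K)^{-1/2}\sum_jo_j$.

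By Eq. (19), $R\xi=(I-J)q_*$. An input $\xi$ supplied only in round $j$ would therefore contribute

$$P\xi+Q\sum_{n=0}^{4K-2-j}J^nR\xi=W\xi-QJ^{4K-1-j}q_*$$

to the sum of the outputs. Adding the $K$ portions by linearity gives

$$Y\xi=\frac12W\xi-\frac1{2K}\sum_{n=3K}^{4K-1}QJ^nq_*.\tag{28}$$

Since Eq. (18) is an isometry, $\|Qq\|^2=\|q\|^2-\|Jq\|^2$. The squared norms of the $K$ summands thus telescope to at most $\|J^{3K}q_*\|^2$. The Cauchy-Schwarz inequality and Eq. (27) bound the last term of Eq. (28) by $e^{-\ell}/2$. Consequently, $Y=(W+E)/2$ with $\|E\|\le e^{-\ell}$.

Because $W$ is an isometry, the factor $1/2$ can be removed by one step of oblivious amplitude amplification [21]. The circuit

$$\mathcal V=-\,\mathcal U\,(2\Pi_{\rm in}-I)\,\mathcal U^\dagger(2\Pi_{\rm out}-I)\,\mathcal U$$

has the block $\Pi_{\rm out}\mathcal V\,\Pi_{\rm in}=3Y-4YY^\dagger Y$. Using $W^\dagger W=I$,

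$$\|3Y-4YY^\dagger Y-W\|\le\tfrac32\|E\|+\tfrac12\big[(1+\|E\|)^3-1\big]\le5e^{-\ell}=\frac\epsilon2.$$

The component of $W$ in port 0 is $U$, so

$$\big\|\langle0|\mathcal V|0\rangle-U\big\|\le\epsilon/2,\tag{29}$$

where $|0\rangle$ refers to all ancillas. This is an encoding with $\alpha=1$. A single final measurement of the ancillas succeeds with probability $\|\phi_{N_T}\|^2/\|\phi_0\|^2$, up to $\mathcal O(\epsilon)$.

### G. Boundary conditions

Impermeable walls of a rectangular box can be treated by the method of images, as in Refs. [6, 7]. Suppose that $D$ is diagonal and the walls lie on cell faces. Double the box in the wall-normal direction. Extend the normal velocity oddly, and extend the tangential velocities and $D$ evenly.

The generator is a sum of stencils (5), each of which commutes with the mirror map $m\mapsto2N_x-1-m$. Even and odd fields are therefore preserved. They obey homogeneous Neumann and Dirichlet conditions, respectively. The extension $|m\rangle\mapsto(|m\rangle\pm|2N_x-1-m\rangle)/\sqrt2$ is an isometry that uses one extra qubit per direction, and conjugating $\mathcal V$ by it retains $\alpha=1$. The query bound keeps its form when the oracle returns the data on all faces of a cell and $V^2\ge\sum_j\max v_j^2$.

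## III. Complexity

### A. Upper bound

**Theorem 1.** *Under the assumptions of Sec. II, $U$ has a block encoding with $\alpha=1$ and error at most $\epsilon$ that uses*

$$24K=\mathcal O\big(\sqrt{\mathrm{Pe}\,\ell}+\sqrt\kappa\,\ell\big)$$

*queries and $K\cdot\mathrm{poly}\big(d,p,\log N,\log N_T,\log(K/\epsilon)\big)$ further gates. Apart from arithmetic workspace, it needs $\log_2N_T+\log_2K+\lceil\log_2(d+1)\rceil+4$ ancilla qubits.*

The circuit $\mathcal V$ contains $12K$ rounds or inverse rounds, each with two queries. Apart from Hadamard gates and the counter update, a round needs $2d$ one-dimensional QFTs, three unitaries of dimension $\mathcal O(d)$, and $2\log_2N_T+1$ controlled one-qubit gates. Each small unitary decomposes into $\mathcal O(d^2)$ two-level rotations. All angles follow from the explicit formulas of Sec. II by reversible arithmetic, in time polynomial in $d$ and the number of digits, and are then uncomputed. Implementing each round to error $\epsilon/(24K)$ adds at most $\epsilon/2$ to Eq. (29). The ancillas are the time, counter, channel and port registers. This proves the theorem.

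Refining the time step costs only logarithmic factors. For $A=\Delta t\,M_t$, one step of Eq. (6) equals $I+A+\frac12A^2(I-A/2)^{-1}$. Dissipativity gives $\|(I-A/2)^{-1}\|\le1$ and $\|e^A-I-A\|\le\|A\|^2/2$, so the step differs from $e^A$ by at most $\|A\|^2$. All steps are contractions, so their errors add. If $M(t)$ has Lipschitz constant $\lambda$, then $U$ differs from the continuous-time propagator by at most

$$T^2\big(\max_t\|M(t)\|^2+\lambda\big)/N_T.$$

Making this at most $\epsilon$ affects Theorem 1 only through $\log N_T$.

For comparison with earlier work, let $N_D=\sqrt{D_-T}/\Delta x$ be the number of cells per diffusion length. At fixed $d$ and a norm ratio of order one, the query counts are as follows.

| Method | Queries |
|---|---|
| Direct time marching, constant $D$ [6] | $\Omega(N_D^2)$ for stability, and growing as $1/\epsilon$ |
| Linear combination of Hamiltonian simulations, steady coefficients [3] | $\mathcal O\big[(N_D\sqrt{\mathrm{Pe}}+\kappa N_D^2)\,\ell\big]$ |
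| Optimal dissipative solver, steady coefficients [9] | $\mathcal O\big[N_D(\sqrt{\mathrm{Pe}}+\sqrt{\kappa\ell})+\ell\big]$ |
| Theorem 1, unsteady coefficients | $\mathcal O\big[\sqrt\ell\,(\sqrt{\mathrm{Pe}}+\sqrt{\kappa\ell})\big]$ |

Relative to Eq. (2), the resolution $N_D$ is replaced by $\sqrt\ell$. Diffusion at rate $D_-$ damps the shortest wave along a grid axis by $e^{-4N_D^2}$. Any grid on which this wave decays below $\epsilon$ therefore has $N_D=\Omega(\sqrt\ell)$, and the gain grows without bound under further refinement. This does not conflict with the lower bounds of Ref. [9], where the operators are black boxes. Here the gradient is known and only the coefficients are queried.

To prepare the normalized solution, let $g$ be an upper bound on $\|\phi_0\|/\|\phi_{N_T}\|$. The encoding is run with error $\mathcal O(\epsilon/g)$, and amplitude amplification uses it and the initial-state preparation $\mathcal O(g)$ times. Reference [9] also separates $g$ from the precision-dependent terms, which is not attempted here.

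### B. Lower bound

**Theorem 2.** *Fix $V$, $T$, $D_\pm$ and $\epsilon\le10^{-4}$. Suppose that a circuit $\mathcal V$ with $n_q$ queries satisfies $\|\alpha\langle0|\mathcal V|0\rangle-U\|\le\epsilon$ for all admissible coefficients, with any fixed $\alpha$. Each of the following holds for a suitable periodic box and a sufficiently fine discretization.*

*(a) If $\mathrm{Pe}\ln[1/(4\epsilon)]\ge\pi^2$, then $n_q=\Omega(\sqrt{\mathrm{Pe}\,\ell})$. Constant diffusivity and incompressible flows suffice, and for $d\ge2$ the flows may be steady.*

*(b) If $\kappa\ge2$, then $n_q=\Omega(\sqrt\kappa\,\ell)$, even for $\boldsymbol v=0$.*

Theorem 1 is thus query-optimal up to a constant whenever $\kappa\ge2$ or $\mathrm{Pe}\ge\ell$.

Both parts use the polynomial method [22]. The coefficients will depend on a string $z\in\{0,1\}^n$ with Hamming weight $|z|$, and each oracle value will depend on one bit only. A query then raises the degree of each amplitude in $z$ by at most one. Take a box of side $2\pi/k$, and let $u(z)$ be the diagonal matrix element of $U$ on the normalized wave $e^{ikx_1}$. It follows that $\mathrm{Re}\,u(z)$ is within $\epsilon$ of a real polynomial of degree at most $n_q$. Limits below refine first $\Delta x$, and then $\Delta t$ and the number of bits. They are uniform over the finitely many strings.

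For part (a), take $D=D_-$ and choose $k$ so that $e^{-D_-k^2T}=4\epsilon$. Let $n$ be the largest power of two not exceeding

$$kVT/\pi=\sqrt{\mathrm{Pe}\ln[1/(4\epsilon)]}\,/\pi.$$

In the $i$th of $n$ equal time intervals, let the flow be uniform with $v_1=\pi nz_i/(kT)\le V$. That interval contributes a phase $\pi z_i$, so $u(z)\to4\epsilon(-1)^{|z|}$. On a fine grid, the approximating polynomial therefore has the sign of $(-1)^{|z|}$ at every $z$. Every polynomial of degree below $n$ is orthogonal to $(-1)^{|z|}$ on the cube, so $n_q\ge n$.

For a steady flow, assign the same $n$ velocities to equal stripes across $x_2$. Repeat the pattern with a period $h$ equal to the box side divided by a power of two. This shear flow is incompressible and has mean $\langle v_1\rangle=\pi|z|/(kT)$. Put $\hat k=2\sin(k\Delta x/2)/\Delta x$ and $\tilde k=\sin(k\Delta x)/\Delta x$. The continuous-time solution on the grid is

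$$e^{ikx_1}\,e^{-D_-\hat k^2t-i\tilde k\langle v_1\rangle t}\,f(x_2,t),\qquad\partial_tf=D_-\Delta_2f-i\omega f,\qquad f(x_2,0)=1,$$

where $\Delta_2$ is the second difference in $x_2$. The function $\omega=\tilde k(v_1-\langle v_1\rangle)$ has mean zero and satisfies $|\omega|\le kV$.

In the root-mean-square norm, $\|f\|\le1$. On $h$-periodic grid functions of mean zero, $-\Delta_2\ge4\sin^2(\pi\Delta x/h)/\Delta x^2\ge16/h^2$. Duhamel's formula then gives $\|f-\langle f\rangle\|\le kVh^2/(16D_-)$. Since $\partial_t\langle f\rangle=-i\langle\omega(f-\langle f\rangle)\rangle$,

$$|\langle f\rangle(T)-1|\le\frac{Tk^2V^2h^2}{16D_-}.\tag{30}$$

Choose $h$ so that the right side is at most $1/4$. Then $(-1)^{|z|}\mathrm{Re}\,u(z)\ge3\epsilon-o(1)$ under refinement, and $n_q\ge n$ follows as before.

For part (b), it may be assumed that $n_q\le\sqrt\kappa\,\ell$. Choose $D_-k^2T=\frac34\ln(1/\epsilon)$ and a power of two $n\ge6\kappa\ell^2$. In the $i$th time interval, let $D=D_-+(D_+-D_-)z_i$. With $\sigma=|z|/n$,

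$$u(z)\to\epsilon^{\frac34[1+(\kappa-1)\sigma]}.\tag{31}$$

This limit is $\epsilon^{3/4}$ at $\sigma=0$. It is at most $\epsilon$ for $\sigma\ge\sigma_0$, where $\sigma_0=1/[3(\kappa-1)]\le1/3$.

Refine until the discretization error is below $\epsilon$. Averaging the approximating polynomial over permutations of the bits gives a univariate polynomial $\mathcal P(\sigma)$ of degree at most $n_q$ [22]. It satisfies $\mathcal P(0)\ge\epsilon^{3/4}-2\epsilon$, and $|\mathcal P|\le3\epsilon$ at all multiples of $1/n$ in $[\sigma_0,1]$.

Two classical facts [23] complete the proof. A polynomial of degree $r$ bounded by one on $[-1,1]$ has derivative at most $r^2$ in modulus there. Outside that interval, it is bounded by $(|x|+\sqrt{x^2-1})^r$.

Let $\mathcal P_{\max}$ be the maximum of $|\mathcal P|$ on $[\sigma_0,1]$. The first fact gives $|\mathcal P'|\le3n_q^2\mathcal P_{\max}\le n\mathcal P_{\max}/2$ on that interval. Hence $\mathcal P_{\max}\le3\epsilon+\mathcal P_{\max}/2$, so $\mathcal P_{\max}\le6\epsilon$. The second fact and Eq. (25) give

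$$\epsilon^{3/4}-2\epsilon\le6\epsilon\left(\frac{1+\sqrt{\sigma_0}}{1-\sqrt{\sigma_0}}\right)^{n_q}\le6\epsilon\,e^{3n_q\sqrt{\sigma_0}}.$$

Therefore

$$n_q\ge\sqrt{\frac{\kappa-1}{3}}\;\ln\frac{\epsilon^{-1/4}-2}{6}=\Omega(\sqrt\kappa\,\ell),\tag{32}$$

which proves the theorem.

## IV. Example

The constants can be illustrated by evaluating Eq. (26) for the Taylor-Green flow of Ref. [6]. No simulation is involved. That case uses a $64\times64$ grid and 1400 Euler steps, with both stability parameters equal to $0.1$. These values correspond to $D=2\pi/64$ and $T/D=140$. Each velocity component is bounded by one, so $V=\sqrt2$ is admissible. This gives $\kappa=1$ and $\mathrm{Pe}=280$ in the convention of Eq. (3).

For $\epsilon=10^{-3}$, one has $\ell\approx9.2$ and $4\sqrt{\mathrm{Pe}\,\ell}\approx203$. Hence $K=256$, and the circuit has 3072 rounds on every grid. At a fixed diffusion stability parameter, explicit time marching needs 5600 steps on a $128\times128$ grid and 358,400 steps on a $1024\times1024$ grid. A round includes QFTs and arithmetic, so the crossover in gate count depends on how these are compiled.

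## V. Conclusion

The propagator of the advection-diffusion equation can be block encoded directly with a number of queries that depends only on the Péclet number, the diffusivity contrast and the precision. The physical success probability of direct time marching [6] is retained. The gate count improves from polynomial to polylogarithmic in the grid size and in $1/\epsilon$, and from linear to square-root in the simulation time, up to logarithms. The improvements in grid size and time also hold against the optimal general-purpose solver [9].

The query bound is tight in the worst case, except possibly when both $\kappa<2$ and $\mathrm{Pe}<\ell$, where the algorithm uses only $\mathcal O(\log(1/\epsilon))$ queries. The method requires a positive lower bound on the diffusivity and a rectangular domain. The costs of evaluating the coefficients, preparing the initial field and reading out observables are additional, and they can limit the overall advantage over classical methods [24].

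The convergence proof uses no property of $G$ at all, so the query bound holds for every generator of the form (4). The Fourier structure serves only to implement the reference unitary with few gates. Finding an efficient reference unitary on unstructured meshes would carry the gate bound over to complex geometries.
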